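\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Vf}{\mathfrak{V}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
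\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}

\title{The monodromy of the Wiman--Edge pencil\\ via a Markoff surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Looijenga proved that the monodromy group of the \emph{Wiman--Edge pencil} of genus $6$ curves is isomorphic to a finite index subgroup of $\SL_2(\Z[\sqrt5])$. We give a short proof. It identifies the monodromy with the action of Markoff transformations on one tangent plane of the surface $x^2+y^2+z^2-xyz=3$.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Wiman--Edge pencil} $\Cs/\Bc$ is a pencil of genus $6$ curves on the quintic del Pezzo surface, each invariant under the icosahedral group $\Af_5$. Edge \cite{Edge} built it around a curve found by Wiman in 1895. Over the locus $\Bc^\circ\subset\Bc$ of smooth members it is \emph{universal}: every holomorphic family of smooth genus $6$ curves with faithful $\Af_5$-action is equivariantly isomorphic to the pull-back of the pencil along a unique map to $\Bc^\circ$. See \cite[Theorem 3.4]{DFL} or \cite[Theorem 1.1]{FL2}. As in \cite{FL1}, we take this as the description of the pencil, and we use nothing else about it.

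For a smooth member $C$, the \emph{monodromy group} $\Lambda$ is the image of
\[
\rho:\pi_1(\Bc^\circ)\to\Sp(H_1(C;\Z)).
\]
Put $\phi:=\frac12(1+\sqrt5)$, so that $\Oc:=\Z[\phi]$ is the ring of integers of $K:=\Q(\sqrt5)$, and let
\[
\Oc_o:=\Z[\sqrt5]=\Z+2\Oc .
\]
Our purpose is to give a simple proof of the main theorem of Farb and Looijenga \cite[Theorem 1.1]{FL1}.

\begin{theorem}[{\bf Arithmeticity of the monodromy}]\label{thm:main}
The group $\Lambda$ is isomorphic to a subgroup of finite index in $\SL_2(\Oc_o)$, and hence is arithmetic.
\end{theorem}

The proof in \cite{FL1} determines the homology of the Wiman curve as a symplectic $\Z\mathfrak S_5$-module, using integral representation theory and the intersections of several systems of closed geodesics. It then analyzes the singular fibers, obtains generators of $\Lambda$ from the Picard--Lefschetz formula, and applies a criterion of Benoist--Oh \cite{BO}. Stover \cite{St} starts from those generators and replaces the last step by a computer calculation, which also gives an exact description of $\Lambda$ by congruence conditions. We do not recover that refinement.

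The proof below needs no integral representation theory, intersection numbers, singular fibers or generators of $\Lambda$, and it uses no result of \cite{FL1} or \cite{St}. In place of the Benoist--Oh criterion it uses only a classical special case, due to Vaserstein \cite{Va}.

\para{Method of proof of Theorem~\ref{thm:main}}
As an $\Af_5$-cover of $\Pb^1$, the curve $C$ is given by three half-turns of an icosahedron whose product has order $3$. If we forget the icosahedron, such a triple of half-turns can be deformed in $\SO(3)$. Its deformations are parametrized by a neighborhood of $p=(1,1,\phi)$ in the Markoff-type surface
\[
M:\quad x^2+y^2+z^2-xyz=3,
\]
on which braids act by quadratic substitutions. In \S\ref{sec:algebra} we show that the stabilizer of $p$ acts on the tangent plane $T_pM$ through $\SL_2(\Oc_o)$. The ring $\Oc_o$ appears because, modulo $2$, the substitutions permute the forms $dx/x$, $dy/y$, $dz/z$. In \S\ref{sec:monodromy} we show that the group so obtained is $\Lambda$. In \S\ref{sec:arith} we differentiate three substitutions and find three elementary matrices, which is enough for Vaserstein's theorem.

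Several ingredients are borrowed. The plan of deducing finite index from two commuting unipotent elements is that of \cite{FL1}, and the description of the pencil by branched covers is in \cite{FL2}. The action of the modular group on surfaces like $M$ goes back to Markoff and Fricke; see Goldman \cite{Go}, where Dehn twists act as rotations of conics, as they do in \S\ref{sec:arith}. Dubrovin and Mazzocco \cite{DM} studied this action through triples of reflections, and $p$ lies in one of their icosahedral finite orbits. Differentiating a family of representations to get a cohomology class is Weil's construction \cite{We}; for recent work on derivatives of mapping classes at representations with finite image, see \cite{FGLM}. What we add is the use of this picture for the Wiman--Edge pencil, together with the argument in characteristic $2$.

\section{Some algebra of a Markoff surface}\label{sec:algebra}

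This section does not involve the pencil. We define the tangent representation at $p$, find its target, and recall how $M$ parametrizes triples of half-turns.

\subsection{The tangent representation}

Let $F:=x^2+y^2+z^2-xyz$, so that $M=\{F=3\}$. Let $\Vf$ be the four-group that changes the signs of an even number of coordinates. It is normalized by
\[
s_1(x,y,z):=(y,\;yz-x,\;z)\qquad\text{and}\qquad s_2(x,y,z):=(x,\;z,\;xz-y).
\]
Denote by $\Gc$ the group generated by $s_1$, $s_2$ and $\Vf$. Its elements are polynomial automorphisms over $\Z$ that preserve $F$ and have Jacobian determinant $1$.

At $p=(1,1,\phi)\in M$ we have $dF_p=\phi^{-2}(dx+dy)+\sqrt5\,dz$. So the tangent plane of $M(\R)$ at $p$ is
\begin{equation}\label{eq:T}
T=\{(\dot x,\dot y,\dot z)\in\R^3:\ \dot x+\dot y=-\sqrt5\,\phi^2\dot z\}.
\end{equation}
We use on $T$ the coordinates
\[
\xi:=\dot x,\qquad \zeta:=\dot z/\phi .
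\]
As $\phi$ is a unit, they identify $T\cap\Oc^3$ with $\Oc^2$. If $g$ lies in the stabilizer $\Gc_p$ of $p$, then its derivative $D_pg\in\SL_3(\Oc)$ preserves $T\cap\Oc^3$. This defines the \emph{tangent representation}
\[
\delta:\Gc_p\to\GL_2(\Oc).
\]

\begin{proposition}\label{prop:target}
The image of $\delta$ is contained in $\SL_2(\Oc_o)$.
\end{proposition}

\begin{proof}
Let $g\in\Gc_p$. Since $D_pg$ fixes $dF_p$, it acts trivially on $\R^3/T$, and so $\det\delta(g)=1$. It remains to show that the entries of $\delta(g)$ reduce to $0$ or $1$ in $\Oc/2\Oc=\Fb_4$.

The reduction $\overline M$ of $M$ over $\Fb_4$ has equation $z^2+xyz+(x+y+1)^2=0$. This polynomial is irreducible. Otherwise its two roots $z\in\Fb_4[x,y]$ would divide $(x+y+1)^2$, and their sum $xy$ would be a polynomial in $x+y$. In the function field of $\overline M$ we have
\[
xyz=(x+y+z+1)^2,\qquad x(yz-x)=(y+z+1)^2,\qquad y(xz-y)=(x+z+1)^2 .
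\]
In characteristic $2$ the logarithmic derivative of a square is zero. Hence the three rational forms
\[
dx/x,\qquad dy/y,\qquad dz/z
\]
have sum zero, $s_1$ exchanges the first two and fixes the third, and $s_2$ exchanges the last two and fixes the first. Since $\Vf$ acts trivially on $\overline M$, the whole group $\Gc$ permutes them.

By \eqref{eq:T}, the reduction of $p$ is a smooth point of $\overline M$ whose tangent plane is the reduction of $T\cap\Oc^3$. The three forms are regular at this point, with values $\xi$, $\xi+\zeta$ and $\zeta$. So modulo $2$ each row of $\delta(g)$ is one of $(1,0)$, $(1,1)$, $(0,1)$.
\end{proof}

\subsection{Triples of half-turns}\label{subsec:triples}

Let
\[
\Pi:=\langle a,b,c\mid a^2=b^2=c^2=(abc)^3=1\rangle ,
\]
and let $\Ac\subset\Aut(\Pi)$ be generated by the inner automorphisms and the two braid moves
\begin{equation}\label{eq:artin}
\sigma_1:(a,b,c)\mapsto(aba^{-1},a,c),\qquad \sigma_2:(a,b,c)\mapsto(a,bcb^{-1},b).
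\end{equation}
Call a homomorphism $\theta:\Pi\to\SO(3)$ \emph{admissible} if the images of $a,b,c,abc$ have orders exactly $2,2,2,3$. Precomposition with $\Ac$ preserves this property.

For a unit vector $u\in\R^3$ let $R_u:=2uu^{\mathsf T}-1$ be the half-turn about $u$. To a triple $(u,v,w)$ of unit vectors we assign the \emph{coordinates}
\[
(x,y,z):=\big(2\langle v,w\rangle,\ 2\langle u,w\rangle,\ 2\langle u,v\rangle\big).
\]
Expanding the product gives $\tr(R_uR_vR_w)=3-F(x,y,z)$, and a rotation has order $3$ if and only if its trace is $0$. So the admissible homomorphisms are the maps $(a,b,c)\mapsto(R_u,R_v,R_w)$ for which the coordinates lie on $M$. Such a $\theta$ determines $u,v,w$ up to sign, and hence a point $[\theta]\in M(\R)/\Vf$. Since a triple of vectors is determined by its Gram matrix up to $\mathrm O(3)=\pm\SO(3)$, we have
\begin{equation}\label{eq:conj}
[\theta]=[\theta']\quad\Longleftrightarrow\quad\theta\text{ and }\theta'\text{ are conjugate under }\SO(3).
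\end{equation}

Say that $f\in\Ac$ and $g\in\Gc$ \emph{correspond} if $[\theta f]=g[\theta]$ for every admissible $\theta$. This relation is unaffected if we multiply $f$ by an inner automorphism or $g$ by an element of $\Vf$.

\begin{lemma}\label{lem:correspond}
Every element of $\Ac$ corresponds to some element of $\Gc$, and vice versa.
\end{lemma}

\begin{proof}
It suffices to see that $\sigma_i$ corresponds to $s_i$. If $\theta$ is given by $(u,v,w)$, then $\theta\sigma_1$ is given by $(R_uv,u,w)=(zu-v,u,w)$, whose coordinates are $(y,yz-x,z)$. Likewise $\theta\sigma_2$ is given by $(u,xv-w,v)$, whose coordinates are $(x,z,xz-y)$.
\end{proof}

\section{The monodromy as a tangent representation}\label{sec:monodromy}

In this section we prove that $\Lambda\cong\delta(\Gc_p)$. We first describe $\Lambda$ in terms of $\Ac$, and then map $T$ to the cohomology of $C$.

\subsection{The icosahedral cover}

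Identify $\Af_5$ with the rotation group of the icosahedron whose vertices are the cyclic permutations of $(0,\pm1,\pm\phi)$. The unit vectors
\begin{equation}\label{eq:triple}
u=\tfrac12(1,\phi^{-1},\phi),\qquad v=\tfrac12(1,-\phi^{-1},\phi),\qquad w=(1,0,0)
\end{equation}
point to the midpoints of the edges from $(\phi,0,1)$ to $(0,\pm1,\phi)$ and to $(\phi,0,-1)$. They are linearly independent and have coordinates $p$. So they define an admissible homomorphism $\theta_p:\Pi\to\Af_5$. As $\theta_p(ab)$ has order $5$, the order of the image is divisible by $30$. Since $\Af_5$ has no subgroup of index $2$, $\theta_p$ is onto.

Let $Q$ be the orbifold $\Pb^1$ with points of order $2$ at $0,1,3$ and a point of order $3$ at $\infty$. Standard loops around $0,1,3$ identify its fundamental group with $\Pi$. The kernel $N$ of $\theta_p$ is then the fundamental group of a smooth $\Af_5$-cover $C\to Q$, with Euler characteristic $60(2-\frac32-\frac23)=-10$. Thus $C$ has genus $6$ and is a member of the pencil; we take it as base point.

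The curve $C$ has no nontrivial automorphism that commutes with $\Af_5$. Indeed, no nontrivial affine map permutes $0,1,3$, so such an automorphism acts trivially on $Q$ and lies in the center of $\Af_5$.

\begin{lemma}\label{lem:hurwitz}
The group $\Lambda$ consists of the automorphisms $f_*$ of $H_1(C;\Z)=N^{\mathrm{ab}}$ induced by those $f\in\Ac$ for which $\theta_pf=\theta_p$.
\end{lemma}

\begin{proof}
All homeomorphisms here preserve orientation. The mapping class group of $Q$ is that of a plane with three marked points. It is generated by two half twists, which act on $\Pi$ by \eqref{eq:artin}; see \cite[Chapter 9]{FM}. So $\Ac$ consists of the automorphisms $f$ of $\Pi$ induced by lifts of homeomorphisms of $Q$ to the universal cover. Such a lift descends to an $\Af_5$-equivariant homeomorphism of $C$ if and only if $\theta_pf=\theta_p$, and every equivariant homeomorphism $h$ of $C$ arises in this way. We must therefore show that $\Lambda$ is the group of all $h_*$.

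Parallel transport along a loop in $\Bc^\circ$ can be chosen equivariant, which gives one inclusion. Conversely, let $h$ be given. The Teichm\"uller space of $Q$ is connected and carries a holomorphic family of $\Af_5$-curves, each marked by an equivariant homeomorphism from $C$. Join the marked curves $(C,\mathrm{id})$ and $(C,h)$ by a path; transport along it induces $h_*$. By universality the family is pulled back from the pencil, and the path maps to a loop in $\Bc^\circ$. The identifications of $C$ with a fiber of the pencil at the two ends agree, because $C$ has no nontrivial equivariant automorphism. Hence this loop has monodromy $h_*$.
\end{proof}

\subsection{Deformations and homology}

Let $\Af_5\subset\SO(3)$ act on the Lie algebra $\so_3$ by conjugation, and put
\[
W:=\Hom_{\Af_5}(H_1(C;\Z),\so_3).
\]
An element $\lambda\in\Lambda$ acts on this real vector space by $\psi\mapsto\psi\circ\lambda^{-1}$.

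\begin{lemma}\label{lem:faithful}
We have $\dim W\le2$. If equality holds, then $\Lambda$ acts faithfully on $W$.
\end{lemma}

\begin{proof}
The representation $\so_3\cong\R^3$ is absolutely irreducible, and its character takes the irrational value $\phi$. In a $\Q\Af_5$-module $U$ it occurs as often as its Galois conjugate, so
\[
\dim_\Q U\ \ge\ 6\dim_\R\Hom_{\Af_5}(U,\so_3).
\]
Taking $U=H_1(C;\Q)$ gives $\dim W\le 2$. If $\dim W=2$ and $\lambda$ acts trivially on $W$, take for $U$ the cokernel of $\lambda-1$ on $H_1(C;\Q)$. Then $\dim U\ge12$, and so $\lambda=1$.
\end{proof}

\begin{proposition}[{\bf The monodromy is the tangent representation}]\label{prop:tangent}
There is an isomorphism $\kappa:T\to W$ that carries $\delta(\Gc_p)$ onto the image of $\Lambda$ in $\GL(W)$. Consequently $\Lambda\cong\delta(\Gc_p)$.
\end{proposition}

\begin{proof}
The Gram matrix of \eqref{eq:triple} is positive definite. So for $q\in M(\R)$ near $p$ we can choose a triple with coordinates $q$ that depends smoothly on $q$ and equals \eqref{eq:triple} at $p$. Let $\theta_q$ be the admissible homomorphism it defines. For $\gamma\in N$ we have $\theta_p(\gamma)=1$, so the derivative of $q\mapsto\theta_q(\gamma)$ in a direction $\tau\in T$ is an element $\kappa(\tau)(\gamma)$ of $\so_3$. By the product rule this is additive in $\gamma$ and satisfies
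\[
\kappa(\tau)(\alpha\gamma\alpha^{-1})=\theta_p(\alpha)\,\kappa(\tau)(\gamma)\,\theta_p(\alpha)^{-1}\qquad(\alpha\in\Pi).
\]
We have thus defined a linear map $\kappa:T\to W$.

\smallskip
\emph{The map $\kappa$ is an isomorphism.} Write $z=2\cos\vartheta$, with $\vartheta=\pi/5$ at $p$. Then $\theta_q(ab)$ is a rotation through $2\vartheta$ about a smoothly varying axis, so $\theta_q$ takes $(ab)^5\in N$ to a rotation through $10\vartheta-2\pi$. If $\kappa(\tau)=0$, it follows that $\dot\vartheta=0$, and so $\dot z=0$. The same argument with $(bc)^3\in N$ gives $\dot x=0$. Hence $\kappa$ is injective. By Lemma~\ref{lem:faithful} it is bijective and $\Lambda$ acts faithfully on $W$.

\smallskip
\emph{The map $\kappa$ is equivariant.} Suppose that $f\in\Ac$ and $g\in\Gc$ correspond, and that
\begin{equation}\label{eq:fix}
\theta_pf=\theta_p\qquad\text{and}\qquad g(p)=p .
\end{equation}
For $q$ near $p$, the homomorphism $\theta_qf$ is given by a triple that depends smoothly on $q$ and equals \eqref{eq:triple} at $p$. Its coordinates are close to $p$ and lie in the $\Vf$-orbit of $g(q)$. As the $\Vf$-stabilizer of $p$ is trivial, they equal $g(q)$. The linear map $k_q$ that takes the triple of $\theta_{g(q)}$ to this triple is therefore orthogonal. It is smooth in $q$, with $k_p=1$, and
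\[
\theta_q(f(\gamma))=k_q\,\theta_{g(q)}(\gamma)\,k_q^{-1}.
\]
Differentiate at $p$, with $\gamma\in N$. The two terms that involve the derivative of $k_q$ cancel, and we get
\begin{equation}\label{eq:equivariant}
\kappa(\tau)\circ f_*=\kappa(\delta(g)\tau).
\end{equation}

\smallskip
\emph{The two groups agree.} By Lemmas~\ref{lem:correspond} and~\ref{lem:hurwitz} and by \eqref{eq:equivariant}, it is enough to prove the following: if $f$ and $g$ correspond and one of them satisfies its condition in \eqref{eq:fix}, then the other can be chosen to do so as well.

If $\theta_pf=\theta_p$, then $g(p)\in\Vf p$, and we correct $g$ by an element of $\Vf$. If $g(p)=p$, then \eqref{eq:conj} gives $\theta_pf=k\theta_pk^{-1}$ with $k\in\SO(3)$. This $k$ normalizes $\Af_5$, so it permutes the axes of order $5$, and hence the vertices of the icosahedron. Thus $k\in\Af_5=\theta_p(\Pi)$, and we correct $f$ by an inner automorphism.
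\end{proof}

\section{Arithmeticity of the monodromy}\label{sec:arith}

We now know that $\Lambda\cong\delta(\Gc_p)\subset\SL_2(\Oc_o)$, and it remains to show that the index is finite. For this we need only three elements of $\Gc_p$. Write
\[
E^+(\omega):=\begin{pmatrix}1&\omega\\0&1\end{pmatrix},\qquad
E^-(\omega):=\begin{pmatrix}1&0\\ \omega&1\end{pmatrix},
\]
and let $e:=(1,-1,0)\in T$ be the vector with $(\xi,\zeta)=(1,0)$.

\subsection{Three unipotent elements}

\begin{proposition}\label{prop:three}
There are $g_1,g_2,g_3\in\Gc_p$ with
\[
\delta(g_1)=E^+(-\sqrt5),\qquad \delta(g_2)=E^+(-\sqrt5\,\phi^6),\qquad \delta(g_3)=E^-(\phi^{-3}).
\]
\end{proposition}

\begin{proof}
Let $L_t$ be the linear map $(m,n)\mapsto(n,tn-m)$. Then $s_1$ fixes $z$ and acts on $(x,y)$ by $L_z$, while $s_2$ fixes $x$ and acts on $(y,z)$ by $L_x$. Substituting $t=L_t+L_t^{-1}$ verifies the identities
\begin{align}
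-L_t^5&=1-(t^2-t-1)(L_t^2+L_t^3),\label{eq:five}\\
-L_t^3&=1-(t-1)(L_t+L_t^2).\label{eq:three}
\end{align}

Let $g_1$ be $s_1^5$ followed by the sign change of $x$ and $y$. Let $t$ be either of the roots $\phi$, $1-\phi$ of $t^2-t-1$. The first three iterates of $(1,1)$ under $L_t$ are $(1,t-1)$, $(t-1,0)$ and $(0,1-t)$. So by \eqref{eq:five}, $g_1$ fixes $(1,1,t)$, and its derivative at that point is
\begin{equation}\label{eq:shear}
\tau=(\dot x,\dot y,\dot z)\ \longmapsto\ \tau-(2t-1)(t-1)\,\dot z\,e .
\end{equation}
For $t=\phi$ the coefficient $(2t-1)(t-1)$ is $\sqrt5/\phi$, so this map is $\tau\mapsto\tau-\sqrt5\,\zeta e$. This gives $\delta(g_1)$.

Next consider $r:=s_2^2s_1$, which is the involution $(x,y,z)\mapsto(y,x,xy-z)$. It exchanges $p$ and $(1,1,1-\phi)$, so $g_2:=rg_1r$ fixes $p$. At both points the derivative of $r$ is $\tau\mapsto(\dot y,\dot x,\dot x+\dot y-\dot z)$, which takes $e$ to $-e$. For $t=1-\phi$ the coefficient in \eqref{eq:shear} is $\sqrt5\,\phi$. Hence
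\[
D_pg_2(\tau)=\tau+\sqrt5\,\phi\,(\dot x+\dot y-\dot z)\,e .
\]
By \eqref{eq:T}, on $T$ we have $\dot x+\dot y-\dot z=-(\sqrt5\,\phi^2+1)\dot z=-\phi^4\dot z=-\phi^5\zeta$. This gives $\delta(g_2)$.

Finally, let $g_3$ be $s_2^3$ followed by the sign change of $y$ and $z$. We have
\[
(L_1+L_1^2)(1,\phi)=(\phi,\phi-1)+(\phi-1,-1)=(\sqrt5,-\phi^{-2}).
\]
So by \eqref{eq:three}, $g_3$ fixes $p$ and $D_pg_3(\tau)=\tau-\dot x\,(0,\sqrt5,-\phi^{-2})$. This takes $(\xi,\zeta)$ to $(\xi,\zeta+\phi^{-3}\xi)$.
\end{proof}

\begin{remark}
These matrices can be checked against \cite[Corollary 4.3]{FL1}. In the notation of that paper, $\rho(\gamma_{\beta'})$, $\rho(\gamma_\beta)$ and $\rho(\gamma_\alpha)$ become exactly $\delta(g_1)$, $\delta(g_2)$ and $\delta(g_3)$ in the $K$-basis $(v-v',-\sqrt5\,\phi^3v)$.
\end{remark}

\subsection{Finite index}

We quote the following case of the main theorem of \cite{Va}; see also Liehl \cite{Li}, who corrected and extended its proof.

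\begin{theorem}[{\bf Vaserstein}]\label{thm:vaserstein}
Let $R$ be the ring of integers of a real quadratic field and $\af\subset R$ a nonzero ideal. Then $E^+(\af)$ and $E^-(\af)$ generate a subgroup of finite index in $\SL_2(R)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:target} and~\ref{prop:tangent}, it suffices to show that $\delta(\Gc_p)$ has finite index in $\SL_2(\Oc)$. Since $\phi^6=8\phi+5$, we have $\Z+\Z\phi^6\supset8\Oc$. So the group generated by $\delta(g_1)$ and $\delta(g_2)$ contains $E^+(\af)$, where $\af:=8\sqrt5\,\Oc$. In other words, $\delta(\Gc_p)$ contains the transvections
\[
\tau\mapsto\tau+\omega\det(e,\tau)\,e\qquad(\omega\in\af)
\]
of $\Oc^2$. Conjugating by $\delta(g_3)$, we see that it also contains those with $e=(1,0)$ replaced by $e':=(1,\phi^{-3})$. As $\det(e,e')$ is a unit, $(e,e')$ is a basis of $\Oc^2$, and in this basis the two groups of transvections are $E^+(\af)$ and $E^-(\af)$. Now apply Theorem~\ref{thm:vaserstein}.
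\end{proof}

\begin{remark}
It also follows that $\Lambda$ has finite index in the centralizer $Z$ of $\Af_5$ in $\Sp(H_1(C;\Z))$. Indeed, $H_1(C;\R)$ consists of two copies of $\so_3$ and two of its Galois conjugate, so the algebra $\End_{\Af_5}H_1(C;\Q)$ has dimension $8$. By the cokernel argument of Lemma~\ref{lem:faithful}, it acts faithfully (on the right) on $W\cong T$. Its image contains the $\Q$-span of $\delta(\Gc_p)$, which is $\mathrm M_2(K)$, and so equals $\mathrm M_2(K)$. The image of $\End_{\Af_5}H_1(C;\Z)$ is then an order in $\mathrm M_2(K)$. Since $Z$ preserves the symplectic form induced on $W$, it embeds in the group of determinant one units of this order, and that group is commensurable with $\SL_2(\Oc)$.
\end{remark}

\end{document}
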